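\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pa}{\partial}

\begin{document}

\title{The exponents of irreducible free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J70; Secondary 32S25, 13D02}
\keywords{free divisor, irreducible hypersurface, exponents, Jacobian ideal}

\begin{abstract}
We show that, for $n\geq 7$, all but finitely many sequences
$1\leq d_1\leq\dots\leq d_n$ are the exponents of an irreducible free
hypersurface in $\PP^n$. In $\PP^3$ such a surface exists if and only if
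$d_2\geq 2$ or $d_3$ is odd. In every dimension, the sequences with
$d_{n-1}\geq 2$ are realized by rational hypersurfaces with the homology of a
projective space. These examples also show that neither the freeness nor the
exponents of an irreducible hypersurface are determined by its embedded
topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the polynomial ring over $\C$ in $n+1\geq 3$ variables, and let
$D:f=0$ be a reduced hypersurface of degree $d$ in $\PP^n$ which is not a cone.
Write $J_f$ for the Jacobian ideal of $f$ and $AR(f)$ for the graded module of
derivations $\theta$ of $S$ with $\theta(f)=0$. The degree of a derivation is
the degree of its coefficients. The hypersurface $D$ is {\it free with
exponents} $1\leq d_1\leq\dots\leq d_n$ when
\begin{equation}\label{free}
AR(f)\simeq S(-d_1)\oplus\dots\oplus S(-d_n),
\end{equation}
and then $d=1+d_1+\dots+d_n$. The notion goes back to K.~Saito \cite{Sa}.

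Every sequence occurs in \eqref{free} for some hyperplane arrangement, for
instance for $x_0\prod_i(x_i^{d_i}-x_0^{d_i})=0$. Irreducible examples are much
harder to find. The discriminants of binary forms are classical ones, and
families of irreducible free plane curves were given by Simis and Toh\u aneanu
\cite{ST} and by Nanduri \cite{N}. Dimca and Sticlaru discovered that rational
cuspidal curves are a large source of such divisors \cite{DSfree}, and
conjectured in \cite{DSnf} that for irreducible curves freeness is closely tied
to rationality. They then proved in \cite{DSexp} that the rational cuspidal
curve
\begin{equation}\label{curve}
x^d+x^{d_1}y^{d_2+1}+y^{d-1}z=0
\end{equation}
is free with exponents $(d_1,d_2)$ whenever $2\leq d_1\leq d_2$. This settles
the existence problem in the plane, since $d_1=1$ would give a total Tjurina
number $(d-1)(d-2)+1$, too large for an irreducible curve. In higher dimension,
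several families of free surfaces are studied in \cite{DSsurf}, and general
constructions, mostly of reducible divisors, are due to Buchweitz and Conca
\cite{BC}. This leads to the following.

\begin{question}\label{q}
(i) Which sequences are the exponents of an irreducible free hypersurface in
$\PP^n$?

\noindent (ii) Does the topology of an irreducible hypersurface determine its
freeness, or its exponents when it is free?
\end{question}

Our main result, Theorem \ref{main}, answers (i) up to finitely many sequences
for each $n\geq 7$: every sequence occurs, except possibly those of the form
$(1,\dots,1,e)$ with $n+e<2n^2$. The same statement is false for surfaces.
Theorem \ref{surf} gives the complete answer in $\PP^3$, where the missing
sequences are exactly the triples $(1,1,e)$ with $e$ even.

When $d_{n-1}\geq 2$, the construction works for all $n$ and extends
\eqref{curve}. Like a rational cuspidal curve, the resulting hypersurface is
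rational and has the homology of a projective space, see Theorem \ref{two}. In
Corollary \ref{top} we deduce that both parts of (ii) have a negative answer in
every dimension. For curves this can already be seen from \eqref{curve}. The
sequences $(1,\dots,1,e)$ need a different idea, as they have no counterpart in
the plane. We obtain them from binomials in suitable semi-invariants of a
solvable group. Binomial free divisors, and substitution as a way of producing
free divisors, were considered in \cite{BC}.

Part of (i) remains open. We do not decide the finitely many exceptional
sequences for $n\geq 7$, among them $(1,\dots,1)$, which corresponds to the
linear free divisors of \cite{GMNS}. For $n=4,5,6$ we realize $(1,\dots,1,e)$
only for $e$ in an arithmetic progression, see Proposition \ref{prog}. The
analogue of (ii) for complex hyperplane arrangements is Terao's conjecture, on
which this note has no bearing. See \cite{AS} and \cite{Ts} for recent work on
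it, over $\C$ and in positive characteristic respectively.

\section{Criteria for freeness and irreducibility}

We use Saito's criterion \cite{Sa} in the following homogeneous form, where $E$
denotes the Euler derivation.

\begin{lem}\label{saito}
Let $f$ be reduced of degree $d$. Homogeneous elements
$\theta_1,\dots,\theta_n$ of $AR(f)$ form a basis if and only if they are
linearly independent over $S$ and their degrees add up to $d-1$. In this case
the determinant of the coefficient matrix of $E,\theta_1,\dots,\theta_n$ is a
nonzero constant multiple of $f$.
\end{lem}

\begin{rk}\label{corr}
Most of our derivations are built in two steps. Let $g$ be a form, $\delta$ a
homogeneous derivation, and $h$ a form of degree $\deg g+\deg\delta-1$. Suppose
that $\delta(g)-h$ lies in the ideal generated by the partial derivatives of
$g$ with respect to certain variables $w_i$. Then there is a derivation
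$\theta=\delta+\sum a_i\pa_{w_i}$, of the same degree as $\delta$, with
$\theta(g)=h$. We call $\theta$ a {\it correction} of $\delta$ in the variables
$w_i$.
\end{rk}

\begin{lem}\label{irr}
Let $R$ be a polynomial ring over $\C$ and let $f=AT^a-B\in R[w]$, where
$T=T_0+T_1w$, the elements $A,B,T_0,T_1$ are in $R$, and $ABT_1\neq 0$. Assume
that some prime of $R$ occurs in $B/A$ with an exponent prime to $a$, and that
no prime factor of $AT_1$ divides $f$. Then $f$ is irreducible.
\end{lem}

\proof
Let $K$ be the fraction field of $R$. In any extension of $K$ containing an
$a$-th root of $B/A$, the ramification indices over the given prime are
divisible by $a$. Hence $f$ is irreducible in $K[T]=K[w]$. Its leading
coefficient in $w$ is $AT_1^a$, so $f$ is primitive and Gauss's lemma applies.
\endproof

In the next two sections, $x$ and $y$ are two of the variables and
$\p=(x,y)\subset S$. A derivation sending $x$ and $y$ into $\p$ preserves every
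power of $\p$.

\section{Free homology projective spaces}

Fix $1\leq d_1\leq\dots\leq d_n$ with $d_{n-1}\geq 2$. Put
$$r=d_{n-1},\qquad t=d_n,\qquad k_i=d_1+\dots+d_i\quad(0\leq i\leq n-2),
\qquad k=k_{n-2}.$$
Thus $k_0=0$ and $d=k+r+t+1$. In $S=\C[x,y,z_0,\dots,z_{n-2}]$ set
$h_i=x^{k_i}y^{k-k_i}$ and $L=\sum_i z_ih_i$.

\begin{thm}\label{two}
The hypersurface
$$D:\ f=x^d+x^{k+r}y^{t+1}+y^{r+t}L=0$$
in $\PP^n$ is irreducible and free with exponents $(d_1,\dots,d_n)$. It is
rational and has the integral homology groups of $\PP^{n-1}$.
\end{thm}

\proof
The polynomial $f$ has degree one in $z_0$, with leading coefficient $y^{d-1}$,
and $y$ does not divide $f$. So $f$ is irreducible and
$D\cap\{y\neq0\}\simeq\C^{n-1}$. The rest of $D$ is the linear space
$\Lambda:x=y=0$. Therefore $D$ is rational and is paved by one affine cell in
each dimension $0,\dots,n-1$, which gives its homology.

Let $H=(h_0,\dots,h_{n-2})\subset S$, so that the derivatives $f_{z_i}$
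generate $y^{r+t}H$. We claim that
\begin{equation}\label{H}
\p^{k+t-1}\subset H.
\end{equation}
Take $x^ay^b$ with $a+b\geq k+t-1$, and let $i$ be maximal with $k_i\leq a$. If
$i=n-2$, then $h_i=x^k$ divides $x^ay^b$. Otherwise
$a\leq k_i+d_{i+1}-1\leq k_i+t-1$. Then $b\geq k-k_i$, and again $h_i$ divides
$x^ay^b$.

The derivations
$$\theta_i=x^{d_i}\pa_{z_{i-1}}-y^{d_i}\pa_{z_i},\qquad 1\leq i\leq n-2,$$
belong to $AR(f)$. To find two more, note that $y\pa_y$ preserves the monomial
ideal $y^{r+t}H$. All the congruences below are modulo this ideal. We have
\begin{equation}\label{fy}
yf_y\equiv (t+1)x^{k+r}y^{t+1}.
\end{equation}
In particular $y^rf_y\equiv0$, so $y^r\pa_y$ has a correction
$\theta_{n-1}\in AR(f)_r$ in the variables $z_i$.

Next, the terms in $x^{d-1}y^t$ cancel in the following expression:
\begin{align*}
(t+1)y^tf_x-d\,x^tf_y={}&(t+1)(k+r)x^{k+r-1}y^{2t+1}\\
&+y^{r+t}\big((t+1)y^tL_x-d\,x^tL_y\big)-d(r+t)x^ty^{r+t-1}L.
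\end{align*}
The first term on the right is divisible by $x^ky^{r+t}$, and the second is in
$y^{r+t}H$ by \eqref{H}. For $i<n-2$ the monomial $h_i$ is divisible by $y$,
and $x^th_i/y\in H$ by \eqref{H}. It follows that
$$(t+1)y^tf_x-d\,x^tf_y\equiv -d(r+t)z_{n-2}x^{k+t}y^{r+t-1}.$$
Since $2\leq r\leq t$, we may multiply \eqref{fy} by $x^{t-r}y^{r-2}$ and get
$$x^{t-r}y^{r-1}f_y\equiv(t+1)x^{k+t}y^{r+t-1}.$$
Hence the derivation
$$(t+1)y^t\pa_x+
\Big(\frac{d(r+t)}{t+1}\,z_{n-2}x^{t-r}y^{r-1}-d\,x^t\Big)\pa_y$$
has a correction $\theta_n\in AR(f)_t$ in the variables $z_i$.

Only $\theta_n$ involves $\pa_x$, and among the others only $\theta_{n-1}$
involves $\pa_y$. The derivations $\theta_1,\dots,\theta_{n-2}$ are clearly
independent. So all $n$ are independent, and Lemma \ref{saito} applies.
\endproof

\begin{cor}
For every $n\geq2$ and every $d\geq n+3$, there is an irreducible free
hypersurface of degree $d$ in $\PP^n$ which is not a cone.
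\end{cor}

The middle monomial of $f$ is needed for the freeness, but it has no effect on
the topology.

\begin{prop}\label{iso}
The hypersurface $D_0:f_0=x^d+y^{r+t}L=0$ is irreducible and not free. There is
an isotopy of homeomorphisms of $\PP^n$ which takes $D_0$ to the hypersurface
$D$ of Theorem \ref{two}.
\end{prop}

\proof
Irreducibility is proved as before. The radical of $J=J_{f_0}$ is $\p$. If
$D_0$ were free, then $S/J$ would be Cohen--Macaulay, and $z_{n-2}$ would not
be a zero divisor on it. Using \eqref{H} as above, we find
$$x^t\pa_yf_0\equiv(r+t)z_{n-2}x^{k+t}y^{r+t-1}\pmod{y^{r+t}H}.$$
So $z_{n-2}x^{k+t}y^{r+t-1}\in J$. On the other hand, setting all $z_i=0$ sends
$J$ into $(x^{d-1},y^{r+t})$, which does not contain $x^{k+t}y^{r+t-1}$. Thus
$D_0$ is not free.

For the isotopy we use the standard method of patching vector fields. Let
$g=x^{k+r}y^{t+1}$ and $f_\tau=f_0+\tau g$ for $0\leq\tau\leq1$. At a point
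$X=(x,y,z)$ put $\rho=|(x,y)|/|X|$. The open sets
$$U_1=\{4|y|>\rho^{1/d}|x|\},\qquad U_2=\{2|y|<\rho^{1/d}|x|\}$$
cover $\PP^n\setminus\Lambda$. On the cones over them define
$$V_1=-\frac{x^{k+r}}{y^{k+r-1}}\,\pa_{z_0},\qquad
V_2=-\frac{g}{d\,x^d+\tau(k+r)g}\Big(x\pa_x-\sum_ik_iz_i\pa_{z_i}\Big).$$
Both fields satisfy $V_j(f_\tau)=-g$. The coefficient of $V_1$ is
$O(\rho^{1/d}|X|)$ on $U_1$, because $k+r\leq d$. On $U_2$ we have
$|g/x^d|=|y/x|^{t+1}<\rho^{1/d}/2$, so the fraction in $V_2$ is regular and is
$O(\rho^{1/d})$.

Patch $V_1$ and $V_2$ by a smooth partition of unity on
$\PP^n\setminus\Lambda$. We get a time-dependent field $V$ which commutes with
scalar multiplication, such that $f_\tau(X(\tau))$ is constant along the
solutions of $\dot X=V$. Moreover $|V|=O(\rho^{1/d}|X|)$, and the
$(x,y)$-component of $V$ is $O(|(x,y)|)$. Hence $|X|$ and $|(x,y)|$ change by
bounded factors along solutions, and the flow exists on
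$\PP^n\setminus\Lambda$ for $0\leq\tau\leq1$. It moves each point by a distance
$O(\rho^{1/d})$, so it extends continuously by the identity on $\Lambda$. This
is the required isotopy.
\endproof

\begin{cor}\label{top}
For every $n\geq2$ and $N\geq1$, there are $N$ irreducible free hypersurfaces
in $\PP^n$ with pairwise distinct exponents, all ambient isotopic to one
irreducible hypersurface which is not free.
\end{cor}

\proof
Take $d_1=\dots=d_{n-2}=1$, $r+t=2N+2$ and $2\leq r\leq N+1$. The hypersurface
$D_0$ does not depend on $r$.
\endproof

\section{Free divisors with one nonlinear syzygy}

Here is the main result.

\begin{thm}\label{main}
Let $n\geq7$, let $1\leq d_1\leq\dots\leq d_n$, and put $d=1+\sum d_i$. If
$d_{n-1}\geq2$ or $d\geq2n^2$, then there is an irreducible free hypersurface
in $\PP^n$ with exponents $(d_1,\dots,d_n)$. In particular, all but finitely
many sequences occur.
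\end{thm}

\proof
By Theorem \ref{two}, we only have to realize $(1,\dots,1,d-n)$ for
$d\geq2n^2$. Let $m=n-5\geq2$ and $S=\C[x,y,s,t,u,v,w_0,\dots,w_{m-1}]$. Define
$$G=sx+ty,\qquad L=\sum_{k=0}^{m-1}w_kx^ky^{m-1-k},\qquad
F=ux^{m+1}+uyL+vy^{m-1}G.$$
The form $F$ has degree $m+2$, so $yuFG$ has degree $n+1$.

Put $M=(m+1)(m+3)$ and choose $j\in\{M+1,M+2\}$ not divisible by $3$. Let
$i=d-2j$ and $b=d-3(m+2)$. From $d\geq2n^2$ we get $i\geq m+3$ and $b\geq2$.
Our hypersurface is given by
$$f=P-Q,\qquad P=y^bF^3,\qquad Q=u^iG^j.$$
The form $F$ has degree one in $w_0$, with leading coefficient $uy^m$, and
neither $u$ nor $y$ divides $f$. So $f$ is irreducible by Lemma \ref{irr},
applied with the prime $G$.

\medskip
\noindent{\it The linear syzygies.}
The following $m+1$ derivations kill each of $y,u,F,G$:
$$x\pa_{w_{k-1}}-y\pa_{w_k}\quad(1\leq k\leq m-1),\qquad
u\pa_v-t\pa_{w_0}-s\pa_{w_1},\qquad y\pa_s-x\pa_t.$$
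The derivation $y\pa_x-s\pa_t$ kills $y,u,G$ and sends $F$ to
$(m+1)ux^my+uy^2L_x$. This lies in $uy\p^{m-1}$, the ideal generated by the
$F_{w_k}$. Hence a correction in the variables $w_k$ kills $F$ as well. The
$m+2$ derivations obtained in this way are independent, as one sees by looking
in turn at the coefficients of $\pa_x$, $\pa_s$ and $\pa_v$.

We can give weights to the variables so that $y,u,F,G$ are weighted homogeneous
of any four prescribed weights. Indeed, the monomial $ux^{m+1}$ determines the
weight of $x$, and each of $s,t,v,w_k$ is then determined by the term in which
it appears. So there are diagonal linear derivations $\xi_y,\xi_u,\xi_F,\xi_G$
such that $\xi_h(h)=h$ and $\xi_h$ kills the other three forms. The derivations
$$3\xi_y-b\xi_F,\qquad j\xi_u-i\xi_G$$
kill $P$ and $Q$. Evaluation on $y$ and $u$ shows that they are independent of
each other and of the previous ones. We now have $m+4=n-1$ independent linear
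derivations which kill both $P$ and $Q$.

\medskip
\noindent{\it The last syzygy.}
Consider the homogeneous ideals
\begin{align*}
\mathfrak a&=\{bF\eta(y)+3y\eta(F)\ :\ \eta(u)=\eta(G)=0\},\\
\mathfrak b&=\{iG\eta(u)+ju\eta(G)\ :\ \eta(y)=\eta(F)=0\},
\end{align*}
where $\eta$ runs over the derivations of $S$. We claim that
\begin{equation}\label{ab}
u^{i-1}G^{j-1}\in\mathfrak a\qquad\text{and}\qquad y^{b-1}F^2\in\mathfrak b.
\end{equation}

The choice $\eta=\pa_{w_0}$ shows that $uy^{m+1}\in\mathfrak a$. Since
$F\equiv ux^{m+1}$ modulo $y$, the choice $\eta=x\pa_y-t\pa_s$ shows that
$ux^{m+2}\equiv yA$ modulo $\mathfrak a$ for some $A\in S$. Raising this to the
power $m+1$ and multiplying by $u$, we get
$u^{m+2}x^{(m+1)(m+2)}\in\mathfrak a$. Therefore
$u^{m+2}\p^M\subset\mathfrak a$. As $G\in\p$, $i-1\geq m+2$ and $j-1\geq M$,
the first claim follows.

The derivations $F\pa_u-F_u\xi_F$ and $F\pa_t-F_t\xi_F$ kill $y$ and $F$. They
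show that $GF$ and $uyF$ lie in $\mathfrak b$. Since $F\in(u,G)$, we get
$yF^2\in\mathfrak b$. This proves the second claim, because $b\geq2$.

Let $\eta_1$ and $\eta_2$ be homogeneous derivations giving the two elements in
\eqref{ab}. Then
$$\eta_1(Q)=\eta_2(P)=0,\qquad \eta_1(P)=\eta_2(Q)=\frac{PQ}{yuFG}.$$
Thus $\theta=\eta_1+\eta_2$ kills $f$. It has degree $d-n$, since $\theta(P)$
has degree $2d-n-1$. It is independent of the linear syzygies found above,
since $\theta(P)\neq0$. The degrees add up to $(n-1)+(d-n)=d-1$, and Lemma
\ref{saito} completes the proof.
\endproof

A simpler binomial is available as soon as $n\geq3$, at the cost of a
divisibility condition on the degree.

\begin{prop}\label{prog}
Let $n\geq3$, $a\geq3$ and $d=a(n-1)$. The hypersurface
$$f=G^a-xy^{d-1}=0,\qquad G=\sum_{k=0}^{n-2}w_kx^ky^{n-2-k},$$
in $\PP^n$ is irreducible and free with exponents $(1,\dots,1,d-n)$.
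\end{prop}

\proof
Irreducibility follows from Lemma \ref{irr}, with the variable $w_0$ and the
prime $x$. The derivatives $G_{w_k}$ generate $\p^{n-2}$. The $n-2$ derivations
$x\pa_{w_{k-1}}-y\pa_{w_k}$, together with a correction of
$(d-1)x\pa_x-y\pa_y$ in the variables $w_k$, are $n-1$ independent linear
derivations which kill $G$ and $xy^{d-1}$.

Since $G^{a-1}\in\p^2$, we can write $aG^{a-1}=yA+(d-1)xB$ with forms
$A,B\in\p$ of degree $d-n$. The derivation $A\pa_x+B\pa_y$ sends $G$ into
$\p^{n-2}$, so it has a correction $\theta$ with $\theta(G)=y^{d-2}$. Then
$$\theta(f)=aG^{a-1}y^{d-2}-y^{d-2}\big(yA+(d-1)xB\big)=0.$$
As $\theta(G)\neq0$, the $n$ derivations are independent and Lemma \ref{saito}
applies.
\endproof

\section{Irreducible free surfaces}

For $n=3$, Proposition \ref{prog} gives only even degrees. This restriction
cannot be avoided.

\begin{thm}\label{surf}
There is an irreducible free surface in $\PP^3$ with exponents
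$1\leq d_1\leq d_2\leq d_3$ if and only if $d_2\geq2$ or $d_3$ is odd.
\end{thm}

\proof
Theorem \ref{two} gives the triples with $d_2\geq2$, and Proposition \ref{prog}
gives $(1,1,e)$ for odd $e\geq3$. The triple $(1,1,1)$ is realized by the
discriminant of the binary cubic, see \cite{GMNS}.

Conversely, let $D:f=0$ be irreducible and free with exponents $(1,1,e)$, where
$e\geq2$. We must show that $d=e+3\geq5$ is even. The two-dimensional space
$AR(f)_1=\langle\theta_1,\theta_2\rangle$ is the Lie algebra of the stabilizer
of $f$ in $GL_4(\C)$. Let $\Gamma$ be the identity component of this
stabilizer, and let $\Sigma\subset\PP^3$ be the locus where
$E,\theta_1,\theta_2$ are linearly dependent. By Lemma \ref{saito} we have
$\Sigma\subset D$. This has two consequences.

\medskip
\noindent (a) The locus $\Sigma$ contains no surface. Indeed, it is cut out by
cubics, while $D$ is irreducible of degree at least $5$.

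\noindent (b) Every $\Gamma$-stable curve lies in $\Sigma$, and hence in $D$.
\medskip

We also use an elementary fact. If the exponent vectors of a polynomial lie on
an affine line, then it is a monomial times a product of binomials. So if it is
irreducible and is not a multiple of a variable, it is a binomial whose two
monomials have no variable in common.

A connected linear algebraic group of dimension two is a torus, a unipotent
group, or a semidirect product of $\C^*$ and $\C$.

Suppose that $\Gamma$ is a torus, acting diagonally. The exponent vectors of
$f$ satisfy three independent linear equations, given by
$E,\theta_1,\theta_2$. So $f$ is a binomial as above, and one of its monomials
involves at most two variables. Then $f$ does not vanish on some coordinate
line, which contradicts (b).

Suppose that $\Gamma$ is unipotent. It is then commutative and fixes a nonzero
linear form $x$. On the affine space $x=1$, the derivations $\theta_1,\theta_2$
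are commuting affine vector fields with zero divergence. Contracting the volume
form with both of them gives a nonzero closed $1$-form with coefficients of
degree at most two. This is the differential of a nonconstant polynomial $h$ of
degree at most three. By (a), the two fields span the tangent plane at a
general point of $D$. So $h$ is constant on the affine part of $D$, which
contradicts $d\geq5$.

We may therefore assume that $\theta_1$ is semisimple, $\theta_2$ is nilpotent
and $[\theta_1,\theta_2]=c\,\theta_2$ with $c\in\C$. The ring $R=\ker\theta_2$
contains $f$, and $\theta_1$ acts semisimply on each of its graded pieces. We
go through the Jordan types of $\theta_2$ on $S_1=\langle x,y,z,w\rangle$. The
type $(2,1,1)$ is excluded by (a), since $x\pa_y$ vanishes on a plane.

\medskip
\noindent{\it Types $(3,1)$ and $(2,2)$.}
In suitable coordinates $\theta_2$ is $x\pa_y+2y\pa_z$ in the first case and
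$x\pa_z+y\pa_w$ in the second. As is classical, $R=\C[h_1,h_2,h_3]$ is a
polynomial ring, with
$$(h_1,h_2,h_3)=(x,\,w,\,y^2-xz+q(x,w))\quad\text{or}\quad
(x,\,y,\,xw-yz+q(x,y))$$
respectively, for any quadratic form $q$. By semisimplicity, we can choose the
coordinates and $q$ so that $\theta_1(h_i)=\lambda_ih_i$. The $\lambda_i$ are
not all zero. Otherwise $\theta_1$ and $\theta_2$ would kill the same three
algebraically independent polynomials, and would be dependent over $S$.

The exponent vectors $(e_1,e_2,e_3)$ of $f$, as a polynomial in the $h_i$, lie
on the line $\sum e_i\deg h_i=d$, $\sum e_i\lambda_i=0$. So $f$ is a binomial
in the $h_i$ as above, and one of its two monomials is a pure power $h_k^a$.
Let $\{i,j,k\}=\{1,2,3\}$. The curve $h_i=h_j=0$ is $\Gamma$-stable, so (b)
forces $h_k$ to vanish on it.

In type $(3,1)$ this is impossible, because $(h_1,h_2,h_3):\C^4\to\C^3$ is
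surjective. In type $(2,2)$ the image of this map contains $(1,0,0)$ and
$(0,1,0)$. Hence $k=3$, and $d=2a$ is even.

\medskip
\noindent{\it Type $(4)$.}
The hyperplane $\theta_2(S_1)$ is stable under $\theta_1$, so we can choose an
eigenvector $w\in S_1$ of $\theta_1$ outside it. Put $z=\theta_2(w)$,
$y=\theta_2(z)$ and $x=\theta_2(y)$. Then
$$\theta_2=x\pa_y+y\pa_z+z\pa_w,\qquad
\theta_1=\lambda E-c\,(y\pa_y+2z\pa_z+3w\pa_w)$$
for some $\lambda$. Here $c\neq0$, since $E$ and $\theta_1$ are independent. So
$f$ is weighted homogeneous for the weights $0,1,2,3$ of $x,y,z,w$.

The forms
$$A=y^2-2xz,\qquad B=y^3-3xyz+3x^2w$$
are killed by $\theta_2$. They have weights $2$ and $3$, equal to their
degrees. Since $S[x^{-1}]=\C[x^{\pm1},A,B][y]$ and $\theta_2(y)=x$, we have
$f\in\C[x^{\pm1},A,B]$. Homogeneity for the two gradings shows that $f$ is a
monomial in $x^{\pm1},A,B$ times a product of sextics $B^2-\mu A^3$. Being
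irreducible of degree at least $5$, the form $f$ divides one such sextic.

If $d=5$, the quotient is a linear form killed by $\theta_2$, hence a multiple
of $x$. Reduction modulo $x$ then gives $\mu=1$. But $x^2$ divides $B^2-A^3$,
so $x$ divides $f$, a contradiction. Therefore $d=6$, which is even.
\endproof

\end{document}
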